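\documentclass[pra,aps,amsmath,amssymb,eqsecnum]{revtex4}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pen}{\openone}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)} {\it #2}\par\medskip}

\begin{document}

\title{On uniqueness of the Brukner--Zeilinger information in quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total information of Brukner and Zeilinger is unitarily invariant
for complete sets of mutually unbiased measurements, for general
symmetric informationally complete measurements, and for all conical
$2$-designs. We solve the converse problem, in which neither the
measurements nor the continuous measure of information is prescribed.
For finitely many informationally incomplete measurements, every
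invariant total is a polynomial in the state, and we describe the
polynomials that occur. A set of $d+1$ bases in dimension $d$ admits a
non-constant invariant only if the bases are mutually unbiased, and the
measure must then be that of Brukner and Zeilinger. For measures of
trace form, we determine how far uniqueness extends. The least number
of outcomes that supports any other invariant is $d^{\omega+o(1)}$,
where $\omega$ is the exponent of matrix multiplication. With rank-one
elements, this threshold is of order $d^{3}$. The order
$d^{\omega+o(1)}$ is reached by the Tsallis entropy of degree $3$,
which yields conical $3$-designs much smaller than any projective
$3$-design. Detectors of unequal efficiencies are also treated.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The language of information theory is now common in the foundations of
quantum mechanics. A quantum state can be tested in several experiments
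that exclude one another, and each yields its own probability
distribution. One would like to assign an amount of information to each
distribution so that the total does not depend on the orientation of
the apparatus. Brukner and Zeilinger found such an assignment
\cite{brz99}. They took the squared distance from the uniform
distribution and summed it over $d+1$ mutually unbiased bases (MUBs).
The result, $\tr(\rho^{2})-1/d$, is invariant under unitary
transformations of the state $\rho$. The sum of Shannon entropies fails
this test already for a spin-$1/2$ system \cite{brz01}. The meaning of
these facts has been debated in \cite{hall00,timpson03,safin06}.

One objection is that $d+1$ MUBs are known only when $d$ is a prime
power \cite{wf89}. According to a recent computer-assisted preprint,
dimension six admits only three \cite{oai6}. Rastegin \cite{rast15}
removed this restriction. He showed that the same invariant is obtained
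from a symmetric informationally complete measurement (SIC-POVM)
\cite{rbsc04}, from $d+1$ mutually unbiased measurements (MUMs)
\cite{kag14}, and from a general SIC-POVM \cite{appl07,gk14}. The last
two exist in every dimension. Recent preprints report the same for
rank-one SIC-POVMs (see \cite{rw26,afk26} and the account in
\cite{vlo26}), but we shall not need this. All these schemes are conical
$2$-designs in the sense of Graydon and Appleby \cite{ga16}. The
measurements with an invariant quadratic measure are now well understood
through such designs, through weighted designs made of bases
\cite{rs07}, and through morphophoric measurements \cite{ss20}. Further
families and applications are given in \cite{siu25,siu26}.

In these works, the quadratic measure is fixed in advance. They leave
open whether invariance singles it out, and whether other measurements
could make another measure invariant. The closest result known to us is
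due to Brukner and Zeilinger \cite{brz09}. It concerns the complementary
tests of a two-level system, and it selects the quadratic measure within
the one-parameter family of Tsallis entropies. Here we allow any
dimension, any finite family of measurements, and any continuous
measure, which may vary from one measurement to another. For the schemes
of \cite{rast15}, the sufficient condition then becomes a
characterization. Our main result locates the end of this uniqueness.
Consider measures of trace form, that is, sums of functions of single
probabilities. The least number of outcomes supporting an invariant that
is not affine in the purity equals
\begin{equation}
\nu(d)=d^{\,\omega+o(1)}\ ,
\label{main}
\end{equation}
where $\omega$ is the exponent of matrix multiplication.

The paper has the following plan. Section \ref{sec2} fixes the notation
and the quoted facts. In Section \ref{sec3}, invariant totals are shown
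to be polynomials. Section \ref{sec4} treats minimal schemes, including
MUBs and MUMs. In Section \ref{sec5}, we prove that a moderate number of
outcomes allows only polynomials of degree at most three. Formula
(\ref{main}) and its rank-one counterpart are derived in Section
\ref{sec6}. Section \ref{sec7} deals with the Tsallis entropy of degree
$3$ and conical $3$-designs, and Section \ref{sec8} with detection
inefficiencies. Section \ref{sec9} gives a summary. The results are
labelled (A)--(G), and each is stated after its proof.

\section{Preliminaries}\label{sec2}

Let $d\geq2$, and let $V$ be the real space of traceless Hermitian
operators on $\mathbb{C}^{d}$, with the inner product $\tr(XY)$. Its
dimension is $d^{2}-1$. We write states as
\begin{equation}
\rho=\rho_{*}+X\ ,\qquad \rho_{*}=\pen/d\ ,\qquad X\in\Omega\ ,
\end{equation}
where $\Omega\subset V$ is a compact convex set with $0$ in its
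interior. Then $\tr(X^{2})=\tr(\rho^{2})-1/d$. The group
$\mathrm{U}(d)$ acts on $V$ by the orthogonal maps
$X\mapsto UXU^{\dagger}$, and the word ``invariant'' always refers to
this action. The action is irreducible. An invariant polynomial on $V$
is a symmetric polynomial in eigenvalues that sum to zero. Hence the
invariant polynomials of degree at most three are
\begin{equation}
c_{0}+c_{2}\,\tr(X^{2})+c_{3}\,\tr(X^{3})\ .
\label{cubic}
\end{equation}
For $d=2$, the last term vanishes.

A measurement is described by a POVM $\cla=\{A_{j}\}$, that is, by
finitely many positive operators with sum $\pen$. In terms of the
traceless parts $B_{j}=A_{j}-\tr(A_{j})\rho_{*}$, the probabilities are
\begin{equation}
p_{j}(\cla|\rho)=\tr(A_{j}\rho)=\frac{\tr(A_{j})}{d}+\tr(B_{j}X)\ .
\label{prob}
\end{equation}
The POVM is informationally complete when the $B_{j}$ span $V$.
Following \cite{rast15}, we put
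\begin{equation}
I_{BZ}(\cla|\rho)=\sum\nolimits_{j}p_{j}(\cla|\rho)^{2}
-\sum\nolimits_{j}p_{j}(\cla|\rho_{*})^{2}\ .
\end{equation}

A complete set of MUMs consists of $d+1$ POVMs with $d$ elements of
unit trace each \cite{kag14}. Traceless parts from different POVMs are
orthogonal. Within one POVM,
\begin{equation}
\tr(B_{j}B_{k})=\frac{\varkappa d-1}{d-1}\Bigl(\delta_{jk}-\frac{1}{d}\Bigr)\ ,
\qquad \frac{1}{d}<\varkappa\leq1\ .
\label{mum}
\end{equation}
The value $\varkappa=1$ gives MUBs. A general SIC-POVM $\mathcal{M}$ has
$d^{2}$ elements of trace $1/d$, whose traceless parts form a regular
simplex in $V$. Let $a=\tr(A_{j}^{2})$. The identities of \cite{rast15}
read
\begin{equation}
\sum_{b=1}^{d+1}I_{BZ}(\cla^{(b)}|\rho)=\frac{\varkappa d-1}{d-1}\,\tr(X^{2})\ ,
\qquad
I_{BZ}(\mathcal{M}|\rho)=\frac{ad^{3}-1}{d(d^{2}-1)}\,\tr(X^{2})\ .
\label{known}
\end{equation}

We need the decomposition of the space of quadratic forms on $V$ (see
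chapter 9 of \cite{cvit08}). For $d\geq4$, its complexification is a sum
of four inequivalent irreducible representations of dimensions
\begin{equation}
1\ ,\qquad d^{2}-1\ ,\qquad \frac{d^{2}(d+1)(d-3)}{4}\ ,\qquad
\frac{d^{2}(d-1)(d+3)}{4}\ .
\label{dims}
\end{equation}
The dimensions are $1,8,27$ for $d=3$, and $1,5$ for $d=2$. Let $\cle$
be the space of forms $Y\mapsto\tr(CY^{2})$ with Hermitian $C$. For
$d=2$, it is the trivial component. For $d\geq3$, the squares of
elements of $V$ span all Hermitian operators, since they include
$|i\rangle\langle i|+|j\rangle\langle j|$ for $i\neq j$ in every
orthonormal basis. So $C$ is determined by its form, and $\cle$ is the
sum of the first two components. Therefore, an invariant space of
quadratic forms either lies in $\cle$ or has dimension at least $D(d)$,
where
\begin{equation}
D(2)=5\ ,\qquad D(3)=27\ ,\qquad D(d)=\frac{d^{2}(d+1)(d-3)}{4}\quad(d\geq4)\ .
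\end{equation}

Finally, let $R(m)$ be the least number of terms in an identity
\begin{equation}
\tr(K_{1}K_{2}K_{3})=\sum\nolimits_{k}\alpha_{k}(K_{1})\,\beta_{k}(K_{2})\,\gamma_{k}(K_{3})\ ,
\label{mm}
\end{equation}
where $\alpha_{k},\beta_{k},\gamma_{k}$ are linear forms on complex
$m\times m$ matrices. The exponent of matrix multiplication obeys (see
chapter 15 of \cite{bcs97})
\begin{equation}
m^{\omega}\leq R(m)\leq m^{3}\ ,\qquad R(m)=m^{\omega+o(1)}\ .
\label{omega}
\end{equation}
It is known that $2\leq\omega<2.372$ \cite{alman25}. The bound
$\omega\leq9/4$ has recently been obtained in \cite{oai94} (see also
\cite{dlsw26}). None of our proofs depends on the value of $\omega$.

\section{On invariant measures of total information}\label{sec3}

By a scheme we mean a finite family of POVMs
$\cla^{(1)},\ldots,\cla^{(L)}$. A total information for this scheme is
a function
\begin{equation}
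F=\sum\nolimits_{b=1}^{L}H_{b}\bigl(p(\cla^{(b)}|\rho)\bigr)\ ,
\label{total}
\end{equation}
where each $H_{b}$ is an arbitrary continuous function of the
distribution. No symmetry or convexity is assumed. We say that $F$ is of
the Brukner--Zeilinger type if $F=c_{0}+c_{2}\,\tr(X^{2})$.

Let $V_{b}\subseteq V$ be the span of the traceless parts of
$\cla^{(b)}$, let $v_{b}=\dim V_{b}$, and let $\Pi_{b}$ be the
orthogonal projection onto $V_{b}$. By (\ref{prob}), the distribution
and the vector $\Pi_{b}X$ are affine functions of each other. Thus,
\begin{equation}
F(X)=\sum\nolimits_{b=1}^{L}G_{b}(\Pi_{b}X)\ ,
\label{ridge}
\end{equation}
with $G_{b}$ continuous on $\Pi_{b}\Omega$. We denote by $\cls_{k}$ the
space of all sums $\sum_{b}g_{b}(\Pi_{b}X)$, where each $g_{b}$ is a
homogeneous polynomial of degree $k$.

If one measurement is informationally complete, every continuous
function of the state has the form (\ref{total}). In that case, the
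problem is meaningful only for a narrower class of measures. The natural
class is that of trace form,
\begin{equation}
F=\sum\nolimits_{j=1}^{N}f_{j}\bigl(\tr(A_{j}\rho)\bigr)\ .
\label{trform}
\end{equation}
Here $A_{1},\ldots,A_{N}$ are all the elements of all the POVMs, and the
$f_{j}$ are continuous. This class contains weighted sums of Shannon,
Tsallis, and Brukner--Zeilinger measures. It is the case of
(\ref{total}) for the two-outcome POVMs $\{A_{j},\pen-A_{j}\}$, none of
which is informationally complete. For trace form, $\cls_{k}$ will
always mean the span of the $N$ powers $[\tr(B_{j}X)]^{k}$.

Let $F$ be invariant. To be able to differentiate, we convolve it with a
smooth radial probability density supported in the ball of radius $\eps$
in $V$. The result $F_{\eps}$ is smooth and invariant on the open convex
set $\Omega_{\eps}$ of points of $\Omega$ at distance more than $\eps$
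from the boundary. It again has the form (\ref{ridge}), now with smooth
terms. Hence its $k$-th differential at any point, viewed as a form of
degree $k$, belongs to $\cls_{k}$.

As $\eps\to0$, we have $F_{\eps}\to F$ uniformly on compact subsets of
the interior of $\Omega$. Suppose that the $F_{\eps}$ are polynomials of
bounded degree. Their coefficients then converge, so that $F$ is a
polynomial on $\Omega$ with the same bound on the degree. Its
homogeneous part of degree $k$ lies in $\cls_{k}$, because this space is
closed. We shall use this passage to the limit without further comment.

Let $\partial_{Y}$ be the derivative along $Y\in V$, extended
complex-linearly to all traceless $Y$. Assume that no measurement is
informationally complete, and choose $0\neq Y_{b}\in V_{b}^{\perp}$ for
each $b$. The operator $\partial_{Y_{b}}$ annihilates the $b$-th term of
(\ref{ridge}). This way of removing terms is familiar from the
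Darmois--Skitovich theorem \cite{klr73} and from the theory of ridge
functions \cite{pinkus15}. Together with invariance, it gives
\begin{equation}
\partial_{UY_{1}U^{\dagger}}\cdots\partial_{UY_{L}U^{\dagger}}F_{\eps}=0
\qquad\text{for all }U\in\mathrm{U}(d)\ .
\end{equation}
We identify differential operators with polynomials in a complex
traceless matrix $Z$ by the rule
$\partial_{Y}\leftrightarrow\tr(ZY)$. Then $F_{\eps}$ is annihilated by
the ideal $J$ generated by the polynomials
$\prod_{b}\tr(ZUY_{b}U^{\dagger})$.

Let $Z$ be a common zero of these polynomials. As functions of $U$, the
$L$ factors are real-analytic on a connected group, and their product
vanishes. So one factor vanishes identically. The conjugates of $Y_{b}$
span $V$, whence $Z=0$. By Hilbert's Nullstellensatz, $J$ contains all
monomials of some degree, which does not depend on $\eps$. Thus the
$F_{\eps}$ are polynomials of bounded degree. Conversely, a polynomial
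whose homogeneous parts lie in the spaces $\cls_{k}$ clearly has the
form (\ref{ridge}). We obtain the following description.

\result{A}{Suppose that no measurement of the scheme is informationally
complete, or that only totals of trace form are considered. Then the
invariant totals are exactly the invariant polynomials in $X$ whose
homogeneous part of degree $k$ belongs to $\cls_{k}$ for every $k$.}

For trace form and $k=2$, the condition asks for real numbers $c_{j}$
with $\sum_{j}c_{j}[\tr(B_{j}X)]^{2}=\tr(X^{2})$. With equal $c_{j}$,
this is the tight-frame condition of \cite{ga16,ss20}, which underlies
(\ref{known}).

Statement (A) also disposes of the Shannon entropy. Omit zero elements,
put $a_{j}=\tr(A_{j})/d>0$, and suppose that the numbers
$b_{j}=\tr(B_{j}X)$ are not all zero for some $X$. Let $w_{j}>0$ be any
weights. Along the line $\rho_{*}+tX$, the derivatives of order
$2k\geq2$ at $t=0$ of $\sum_{j}w_{j}p_{j}\ln p_{j}$ and
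$\sum_{j}w_{j}p_{j}^{\alpha}$ are
\begin{equation}
(2k-2)!\,\sum\nolimits_{j}w_{j}\,b_{j}^{2k}a_{j}^{1-2k}\ ,\qquad
\alpha(\alpha-1)\cdots(\alpha-2k+1)\sum\nolimits_{j}w_{j}\,b_{j}^{2k}a_{j}^{\alpha-2k}\ .
\label{deriv}
\end{equation}
For non-integer $\alpha>0$, neither expression vanishes for any $k$. So
these sums are not polynomials. A positively weighted sum of Shannon
entropies, or of Tsallis entropies of a fixed non-integer degree, is
therefore invariant only if all POVM elements are multiples of $\pen$.
The failure noticed in \cite{brz01} cannot be repaired by any finite
choice of measurements.

\section{Uniqueness for schemes of minimal size}\label{sec4}

In this section, the $H_{b}$ are arbitrary, and $F$ is invariant and not
constant. For small $\eps$, the function $F_{\eps}$ is not constant
either. Its gradients span a non-zero invariant subspace of
$\sum_{b}V_{b}$, so that
\begin{equation}
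\sum\nolimits_{b}V_{b}=V\ .
\label{span}
\end{equation}

Suppose that the measurements fall into two groups, whose spaces $V_{b}$
span non-zero subspaces $W_{1}$ and $W_{2}$ with
$W_{1}\cap W_{2}=\{0\}$. By (\ref{span}), we have
$V=W_{1}\oplus W_{2}=W_{1}^{\perp}\oplus W_{2}^{\perp}$. The terms of
the $i$-th group are constant along $W_{i}^{\perp}$. At every point, the
second differential $h$ of $F_{\eps}$ thus obeys
\begin{equation}
h[Y,Z]=0\qquad(Y\in W_{1}^{\perp},\ Z\in W_{2}^{\perp})\ .
\label{mixed}
\end{equation}
Let $Q$ be the projection onto $W_{1}^{\perp}$ along $W_{2}^{\perp}$.
Then $h[QY,Z]=h[QY,QZ]=h[Y,QZ]$ for all $Y,Z\in V$. By invariance, the
same holds for each conjugate projection
$Q_{U}:Y\mapsto U\,Q(U^{\dagger}YU)\,U^{\dagger}$.

We now adapt Harrison's argument that the centre of a form of higher
degree is commutative \cite{harr75}. Let $T$ be the third differential
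of $F_{\eps}$ at any point. Differentiating the identity for $h$, we see
that $Q_{U}$ can be moved from one argument of $T$ to any other. Hence
\begin{equation}
T[Q_{U}QY,Z,Z']=T[Y,Q_{U}Z,QZ']=T[QQ_{U}Y,Z,Z']\ .
\end{equation}
So the range of $Q_{U}Q-QQ_{U}$ lies in the subspace $\mathcal{K}$ of
those $Y$ for which $T[Y,\cdot,\cdot]=0$ at all points of
$\Omega_{\eps}$. This subspace is invariant and therefore equals $\{0\}$
or $V$.

Suppose that $\mathcal{K}=\{0\}$. The projections $Q_{U}$ and $Q$ then
commute, which gives $(Q_{U}-Q)^{3}=Q_{U}-Q$. For $U$ near the identity,
$\|Q_{U}-Q\|<1$, so that $Q_{U}=Q$. The stabilizer of $Q$ is thus an
open subgroup of the connected group $\mathrm{U}(d)$, that is, the whole
group. Then $W_{1}^{\perp}$ is a proper non-zero invariant subspace of
$V$, which is impossible.

Therefore $\mathcal{K}=V$, and $F_{\eps}$ has degree at most two. By
(\ref{cubic}), we get $F=c_{0}+c_{2}\,\tr(X^{2})$ with $c_{2}\neq0$. Now
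$h$ is a non-zero multiple of the inner product, and (\ref{mixed}) shows
that $W_{1}$ and $W_{2}$ are orthogonal.

Let us apply this to a scheme with $L\geq2$, all $v_{b}\geq1$, and
$\sum_{b}v_{b}\leq d^{2}-1$. The sum (\ref{span}) is then direct, and we
may take any one measurement as the first group. Hence the spaces
$V_{b}$ are mutually orthogonal, and
\begin{equation}
\sum\nolimits_{b}\bigl(G_{b}(\Pi_{b}X)-c_{2}\|\Pi_{b}X\|^{2}\bigr)=c_{0}\ .
\end{equation}
Moving an interior point of $\Omega$ along $V_{b}$ changes only the
$b$-th term. This term is thus locally constant on the interior of the
convex set $\Pi_{b}\Omega$, and so it is constant on the whole set.
Conversely, an orthogonal decomposition of $V$ gives the invariant
$\sum_{b}\|\Pi_{b}X\|^{2}=\tr(X^{2})$. This proves the next statement.

\result{B}{Let $L\geq2$, $v_{b}\geq1$ for all $b$, and
$\sum_{b}v_{b}\leq d^{2}-1$. A non-constant invariant total exists if
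and only if $V$ is the orthogonal sum of the spaces $V_{b}$. In that
case, on all attainable distributions, $H_{b}$ equals
$c_{2}\|\Pi_{b}X\|^{2}$ plus a constant, with one $c_{2}$ for all $b$.}

For MUMs, formula (\ref{mum}) gives
\begin{equation}
I_{BZ}(\cla^{(b)}|\rho)=\frac{\varkappa d-1}{d-1}\,\|\Pi_{b}X\|^{2}\ .
\label{bzproj}
\end{equation}
For an orthonormal basis, $v_{b}=d-1$, and orthogonality of two spaces
$V_{b}$ is the same as unbiasedness of the bases. The first identity in
(\ref{known}) thus has a full converse.

\result{C}{For a complete set of MUMs, the total (\ref{total}) is
invariant if and only if each $H_{b}$ is the Brukner--Zeilinger measure,
up to an additive constant and a common factor. Fewer than $d+1$
orthonormal bases admit no non-constant invariant total, and $d+1$ bases
admit one only if they are mutually unbiased.}

For weighted quadratic measures, the last assertion is known from
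\cite{rs07}. Granting the result of \cite{oai6}, we see that no choice
of continuous measures makes seven bases work in dimension six. Eight
suitably weighted bases do work \cite{rs07}.

\section{Schemes with a restricted number of outcomes}\label{sec5}

We turn to schemes that need not split into independent groups. Assume
that $F$ is invariant and $\dim\cls_{2}<D(d)$. The second differentials
of $F_{\eps}$ at all points of $\Omega_{\eps}$ span an invariant
subspace of $\cls_{2}$. By Section \ref{sec2}, this subspace lies in
$\cle$. For each $X$, there is thus a Hermitian operator $C_{X}$ such
that
\begin{equation}
\partial_{Y}\partial_{Z}F_{\eps}(X)=\tr\bigl(C_{X}(YZ+ZY)\bigr)\ .
\label{jordan}
\end{equation}
By bilinearity, this holds for all complex traceless $Y$ and $Z$.

For $d=2$, the right-hand side has the form $c(X)\,\tr(YZ)$. Given
$Z\in V$, choose a unit vector $Y\in V$ orthogonal to it. Then
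$\partial_{Z}c=\partial_{Y}(\partial_{Y}\partial_{Z}F_{\eps})=0$, so that
$F_{\eps}$ has degree at most two.

Let $d\geq3$ and $Y\in V$. We write $E_{ij}=|i\rangle\langle j|$ in an
eigenbasis of $Y$. The operators
$E_{ij}E_{ji}+E_{ji}E_{ij}=E_{ii}+E_{jj}$ with $i<j$ span the diagonal
matrices. Hence $2Y^{2}=\sum_{i<j}\lambda_{ij}(E_{ii}+E_{jj})$ for some
real $\lambda_{ij}$, and (\ref{jordan}) gives
\begin{equation}
\partial_{Y}^{2}F_{\eps}=\Lambda F_{\eps}\ ,\qquad
\Lambda=\sum\nolimits_{i<j}\lambda_{ij}\,\partial_{E_{ij}}\partial_{E_{ji}}\ .
\end{equation}
Operators with constant coefficients commute, so
$\partial_{Y}^{4}F_{\eps}=\Lambda^{2}F_{\eps}$. Each term of
$\Lambda^{2}$ is a multiple of
$\partial_{E_{ij}}\partial_{E_{ji}}\partial_{E_{kl}}\partial_{E_{lk}}$.
Among these four matrix units, there are two whose product vanishes in
both orders:
\begin{itemize}
\item if $\{i,j\}=\{k,l\}$, take $E_{ij}$ twice;
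\item if the pairs share exactly one index, say $i=k$, take $E_{ij}$ and
$E_{il}$;
\item if the pairs are disjoint, take $E_{ij}$ and $E_{kl}$.
\end{itemize}
By (\ref{jordan}), the corresponding second derivative of $F_{\eps}$
vanishes identically. Thus $\partial_{Y}^{4}F_{\eps}=0$ for every
$Y\in V$, and $F_{\eps}$ has degree at most three. Since
$\dim\cls_{2}\leq\sum_{b}v_{b}(v_{b}+1)/2$, we reach the following
conclusion.

\result{D}{If $\sum_{b}v_{b}(v_{b}+1)/2<D(d)$, then every invariant
total has the form (\ref{cubic}), and $c_{3}\,\tr(X^{3})\in\cls_{3}$.
For totals of trace form, the condition $N<D(d)$ suffices.}

The order $d^{4}$ cannot be improved. In orthonormal coordinates,
$[\tr(X^{2})]^{2}$ is a linear combination of the $(d^{2}-1)^{2}$ powers
$x_{i}^{4}$ and $(x_{i}\pm x_{j})^{4}$. Each of these is a function of
one probability of a suitable two-outcome POVM. Also, (\ref{deriv}) with
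$k=2$ shows that a non-constant invariant sum of Tsallis entropies of
integer degree $\alpha\geq4$ needs at least $D(d)$ outcomes.

\section{The threshold of uniqueness and matrix multiplication}\label{sec6}

By (D), it remains to decide when $\tr(X^{3})$ can occur. Let $d\geq3$,
and let $r(d)$ be the least number of terms in an identity
\begin{equation}
\tr(X^{3})=\sum\nolimits_{j=1}^{r}[\tr(B_{j}X)]^{3}\qquad(X\in V)\ ,
\label{waring}
\end{equation}
with arbitrary $B_{j}\in V$. This number is the real Waring rank of the
cubic. Real coefficients of either sign can be absorbed into the
$B_{j}$. Chiantini, Hauenstein, Ikenmeyer, Landsberg, and Ottaviani
\cite{chilo18} proved that the complex Waring rank of the trace of a
cube has exponent $\omega$. We first repeat their argument, with the
small changes needed for real forms on $V$.

Put $K_{1}=K_{2}=K_{3}=X$ in (\ref{mm}), with $m=d$, and take the real
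part. The identities
\begin{align}
24\,\alpha\beta\gamma&=(\alpha+\beta+\gamma)^{3}-(\alpha+\beta-\gamma)^{3}
-(\alpha-\beta+\gamma)^{3}+(\alpha-\beta-\gamma)^{3}\ ,\\
\mathrm{Re}\,(x+iy)^{3}&=2x^{3}-\tfrac{1}{2}(x+y)^{3}-\tfrac{1}{2}(x-y)^{3}
\end{align}
turn each term into at most twelve real cubes. In the other direction,
(\ref{waring}) extends to complex traceless $X$. Let
$m=\lfloor d/3\rfloor$, and let $X$ have $m\times m$ blocks
$K_{1},K_{2},K_{3}$ in positions $(1,2)$, $(2,3)$, $(3,1)$, and zeros
elsewhere. Then $\tr(X^{3})=3\,\tr(K_{1}K_{2}K_{3})$. Comparing the
trilinear parts, we get
\begin{equation}
\tr(K_{1}K_{2}K_{3})=2\sum\nolimits_{j}
\tr\bigl(B_{j}^{(21)}K_{1}\bigr)\,\tr\bigl(B_{j}^{(32)}K_{2}\bigr)\,
\tr\bigl(B_{j}^{(13)}K_{3}\bigr)\ ,
\label{blocks}
\end{equation}
where the superscripts label blocks. Together with (\ref{omega}), this
gives
\begin{equation}
\lfloor d/3\rfloor^{\omega}\leq r(d)\leq12\,R(d)\ .
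\label{rbound}
\end{equation}

We also need a lower bound that is useful for small $d$. Differentiating
(\ref{waring}) twice gives
\begin{equation}
\tr(XY^{2})=\sum\nolimits_{j}\tr(B_{j}X)\,[\tr(B_{j}Y)]^{2}\ .
\label{hess}
\end{equation}
Let $X\neq0$ have eigenvalues $x_{i}$. In its eigenbasis, the left-hand
side is
\begin{equation}
\sum\nolimits_{i}x_{i}Y_{ii}^{2}+\sum\nolimits_{i<j}(x_{i}+x_{j})\,|Y_{ij}|^{2}\ .
\end{equation}
We claim that this form on $V$ has rank at least $2d-2$. Each pair with
$x_{i}+x_{j}\neq0$ contributes two to the rank.
\begin{itemize}
\item If exactly $k<d$ eigenvalues are non-zero, there are at least
$k(d-k)\geq d-1$ such pairs.
\item If $X$ is invertible and $d=3$, all three pairs contribute,
because the trace is zero.
\item Let $X$ be invertible and $d\geq4$, and let $q$ eigenvalues equal
$-x_{1}$. There are at least $(d-1-q)+q(q-1)/2\geq d-2$ contributing
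pairs. The diagonal part has rank at least $d-2$ on traceless matrices.
The total is at least $3d-6\geq2d-2$.
\end{itemize}
By (\ref{hess}), every non-zero $X\in V$ is therefore non-orthogonal to
at least $2d-2$ of the $B_{j}$. In particular, the $B_{j}$ span $V$.
Taking $X$ orthogonal to $d^{2}-2$ of them, we obtain
\begin{equation}
r(d)\geq d^{2}+2d-4\ .
\label{small}
\end{equation}

Let $\nu(d)$ be the least $N$ for which some scheme with $N$ outcomes in
total has an invariant of trace form that is not of the
Brukner--Zeilinger type. Take such a scheme with $N<D(d)$. By (D), we
have $c_{3}\neq0$, and $\tr(X^{3})$ is a linear combination of $N$
cubes. Hence $N\geq r(d)$.

Conversely, take (\ref{waring}) with $r=r(d)$. Each $B_{j}$ lies in the
span of the others, since otherwise some $X\neq0$ would be orthogonal to
all but one of them. A generic linear relation
$\sum_{j}\lambda_{j}B_{j}=0$ thus has all $\lambda_{j}\neq0$. We shrink
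these operators toward the identity, as in \cite{appl07,kag14}. For
small $t>0$, the operators $A_{j}=\pen/r+t\lambda_{j}B_{j}$ form a POVM,
and its probabilities satisfy
\begin{equation}
\sum\nolimits_{j=1}^{r}\Bigl(\frac{p_{j}-1/r}{t\lambda_{j}}\Bigr)^{3}=\tr(X^{3})\ .
\end{equation}
This invariant has trace form, so $\nu(d)\leq r(d)$. Note that
$D(d)\geq d^{2}+2d-4$ for $d\geq3$, and $D(d)\geq12d^{3}$ for $d\geq51$.
Using (\ref{omega}), (\ref{rbound}), and (\ref{small}), we get our main
result.

\result{E}{For all $d\geq3$,
\begin{equation}
d^{2}+2d-4\leq\min\{r(d),D(d)\}\leq\nu(d)\leq r(d)\ .
\end{equation}
For $d\geq51$, we have $\nu(d)=r(d)$. In particular,
$\nu(d)=d^{\,\omega+o(1)}$.}

A general SIC-POVM has $d^{2}<\nu(d)$ outcomes when $d\geq3$. For $d=2$,
we have $4<D(2)$, and (D) applies directly. In every dimension,
therefore, the second identity in (\ref{known}) gives the only invariant
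of trace form for such a POVM, up to a factor and an additive constant.
We also see that $\omega=2$ holds if and only if uniqueness breaks down
already at $d^{\,2+o(1)}$ outcomes.

The threshold is higher for rank-one measurements. Let $N<D(d)$, and let
an invariant of trace form have $c_{3}\neq0$. Then (\ref{blocks}) holds
with each $B_{j}$ a real multiple of the traceless part of $A_{j}$. Its
off-diagonal blocks have rank at most $\mathrm{rank}\,A_{j}$. We use a
standard flattening argument \cite{land12}. Arrange the coefficients of
$(K_{1})_{aa'}(K_{2})_{bb'}(K_{3})_{cc'}$ in a matrix with rows
$(a,b,c)$ and columns $(a',b',c')$. The left-hand side of (\ref{blocks})
becomes a permutation matrix of order $m^{3}$. Each term on the right
becomes a Kronecker product of three transposed blocks. Hence
\begin{equation}
\sum\nolimits_{j}(\mathrm{rank}\,A_{j})^{3}\geq\lfloor d/3\rfloor^{3}\ .
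\label{ranks}
\end{equation}

This order is attained. For $X\in V$, we have
$\tr(X^{3})=3\,\tr(\Pi_{\mathrm{sym}}X^{\otimes3})$, where
$\Pi_{\mathrm{sym}}$ projects onto the symmetric subspace. This
projector is a sum of projectors onto symmetrized basis vectors, each
involving at most three coordinates. The Hermitian operators on the
symmetric cube of $\mathbb{C}^{3}$ form a space of dimension $100$,
spanned by the operators $(|u\rangle\langle u|)^{\otimes3}$
\cite{harrow13}. So $\tr(X^{3})$ is a real combination of at most
$100\binom{d}{3}$ cubes $\langle u_{j}|X|u_{j}\rangle^{3}$. For small
$t>0$, the operators $t|u_{j}\rangle\langle u_{j}|$ can be completed to
a POVM by at most $d$ further rank-one elements. Since
$\lfloor d/3\rfloor^{3}\leq D(d)$, we obtain the following.

\result{F}{For $d\geq3$ and schemes with rank-one elements, the least
number of outcomes supporting an invariant of trace form that is not of
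the Brukner--Zeilinger type lies between $\lfloor d/3\rfloor^{3}$ and
$100\binom{d}{3}+d$.}

\section{The Tsallis entropy of degree three and conical designs}\label{sec7}

The functions $f_{j}$ used above depend on the outcome and have both
signs. We now reach the same order with an ordinary entropy. The Tsallis
entropy of degree $3$ is $(1-\sum_{j}p_{j}^{3})/2$. The operators
$\rho^{\otimes3}$ span the permutation-invariant operators. So this
entropy is invariant exactly when $\sum_{j}A_{j}^{\otimes3}$ commutes
with every $U^{\otimes3}$. This is the definition of a conical
$3$-design proposed in \cite{ga16}, where the study of strength above
two was deferred. We call such a design non-degenerate if $c_{3}\neq0$
in the expansion (\ref{cubic}) of $\sum_{j}p_{j}^{3}$. A degenerate
design gives nothing beyond the purity. A non-degenerate one has at
least $r(d)$ elements, as its cubic part shows.

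Start from (\ref{waring}) with $r=r(d)$, and put $B=\sum_{j}B_{j}$.
Append the three operators
\begin{equation}
\theta B\ ,\qquad\theta B\ ,\qquad-2^{1/3}\theta B\ ,
\qquad\text{where }\theta=-(2-2^{1/3})^{-1}\ .
\end{equation}
The list now sums to zero, and the sum of cubes is unchanged. For large
$\mu>0$, the form $\mu\,\tr(X^{2})-\sum_{j}[\tr(B_{j}X)]^{2}$ is
positive. It can thus be written as
$2\sum_{k=1}^{d^{2}-1}[\tr(C_{k}X)]^{2}$ with $C_{k}\in V$. Append all
the operators $\pm C_{k}$ as well. The resulting list of
$N=r(d)+2d^{2}+1$ operators obeys
\begin{equation}
\sum\nolimits_{j}B_{j}=0\ ,\qquad
\sum\nolimits_{j}[\tr(B_{j}X)]^{2}=\mu\,\tr(X^{2})\ ,\qquad
\sum\nolimits_{j}[\tr(B_{j}X)]^{3}=\tr(X^{3})\ .
\end{equation}
For small $t>0$, the operators $A_{j}=\pen/N+tB_{j}$ form a POVM
$\cla$ with
\begin{equation}
I_{BZ}(\cla|\rho)=\mu t^{2}\,\tr(X^{2})\ ,\qquad
\sum\nolimits_{j}p_{j}^{3}=\frac{1}{N^{2}}+\frac{3\mu t^{2}}{N}\,\tr(X^{2})+t^{3}\,\tr(X^{3})\ .
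\label{ts3}
\end{equation}

\result{G}{For each $d\geq3$, there is a POVM with $r(d)+2d^{2}+1$
elements of equal trace whose Tsallis entropies of degrees $2$ and $3$
are invariant and together determine $\tr(\rho^{2})$ and
$\tr(\rho^{3})$. The least size of a non-degenerate conical $3$-design
is $d^{\,\omega+o(1)}$.}

By \cite{oai94}, this size is at most $d^{\,9/4+o(1)}$. A weighted
projective $3$-design needs at least $d^{2}(d+1)/2$ elements
\cite{scott06}. At strength three, higher rank therefore saves a power
of $d$. At strength two, the lower bound is $d^{2}$ for all ranks
\cite{ga16}.

The new invariant is also monotone under bistochastic maps, as shown for
the quadratic one in \cite{rast15}. Indeed, $\sum_{j}p_{j}^{3}$ is convex
and invariant. By Uhlmann's theorem \cite{bz06}, the image of $\rho$
under a bistochastic map is a mixture of unitary conjugates of $\rho$.

The saving in outcomes has a price, which can be bounded in the manner
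of Welch \cite{welch74}. Consider any conical $3$-design of the form
$A_{j}=(d/N)(\rho_{*}+S_{j})$, with $S_{j}\in\Omega$ and $d\geq3$. Let
angular brackets denote averages over the indices, and put
$P=\langle\tr(S_{j}^{2})\rangle$. Let $\tau$ be the symmetric tensor of
the cubic $\tr(X^{3})$. The standard contraction of the symmetric
structure constants \cite{msw68} gives
$\|\tau\|^{2}=(d^{2}-1)(d^{2}-4)/(2d)$. Invariance of the quadratic and
cubic parts of $\sum_{j}p_{j}^{3}$ means that
\begin{equation}
\bigl\langle[\tr(S_{j}X)]^{2}\bigr\rangle=\frac{P\,\tr(X^{2})}{d^{2}-1}\ ,\qquad
\bigl\langle S_{j}^{\otimes3}\bigr\rangle=\frac{s\,\tau}{\|\tau\|^{2}}\ ,
\end{equation}
where $s=\langle\tr(S_{j}^{3})\rangle$. The eigenvalues of $S_{j}$ lie
in $[-1,1]$, so $|s|\leq P$. The numbers $x_{jk}=\tr(S_{j}S_{k})$ are at
least $-1/d$, because two states have a non-negative overlap. Keeping
only the terms with $j=k$ and using convexity, we find
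\begin{equation}
\frac{P^{3}}{N}\leq\Bigl\langle x_{jk}^{2}\Bigl(x_{jk}+\frac{1}{d}\Bigr)\Bigr\rangle
=\frac{s^{2}}{\|\tau\|^{2}}+\frac{P^{2}}{d(d^{2}-1)}\ .
\end{equation}
It follows that
\begin{equation}
P\leq\frac{3d\,N}{(d^{2}-1)(d^{2}-4)}\ .
\label{price}
\end{equation}
Thus, in any such design with $o(d^{3})$ outcomes, the mean purity of
the normalized elements tends to zero.

\section{Measurements with detection inefficiencies}\label{sec8}

The authors of \cite{safin06} objected that the Brukner--Zeilinger
measure behaves badly when no-click events occur. For detectors of a
common efficiency, Rastegin \cite{rast15} answered by taking the
statistics of $\rho_{*}$ as the reference. Our results show that this
choice is forced, and they extend it to unequal detectors.

Let outcome $j$ of measurement $b$ be registered with efficiency
$\eta_{bj}\in(0,1]$. The actual POVM has elements
$\eta_{bj}A_{j}^{(b)}$ and one no-click element, which completes the sum
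to $\pen$. The space $V_{b}$ is the same as for ideal detectors, so (B)
applies to a lossy complete set of MUMs. Write $\tilde{p}_{bj}(\rho)$
for the observed click probabilities. By (\ref{bzproj}), the total is
invariant if and only if each $H_{b}$ equals
\begin{equation}
\sum\nolimits_{j}\eta_{bj}^{-2}\,
\bigl(\tilde{p}_{bj}(\rho)-\tilde{p}_{bj}(\rho_{*})\bigr)^{2}\ ,
\label{lossy}
\end{equation}
up to an additive constant and a common factor. For a common efficiency
$\eta$, multiplying (\ref{lossy}) by $\eta^{2}$ gives the quantity
proposed in \cite{rast15}.

A lossy general SIC-POVM has $d^{2}+1$ outcomes. For $d\geq3$, this is
still below $\nu(d)$ by (E). So (\ref{lossy}) is again the only
invariant of trace form, up to a factor and an additive constant.

\section{Conclusion}\label{sec9}

We have characterized the invariant totals of information for finite
measurement schemes. When no single measurement is informationally
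complete, or when the measure has trace form, they are polynomials in
the state. This rules out the Shannon entropy for every non-trivial
scheme. For complete sets of MUMs, the Brukner--Zeilinger measure is the
only continuous choice. For general SIC-POVMs, it gives the only
invariant of trace form. Uniqueness among measures of trace form
persists up to $d^{\,\omega+o(1)}$ outcomes in general, and up to order
$d^{3}$ for rank-one elements. The next invariant is $\tr(X^{3})$, and
no further one appears below order $d^{4}$.

These statements concern exact invariance on all states, and they count
outcomes rather than copies of the state. By (\ref{price}), the small
equal-trace designs of Section \ref{sec7} are necessarily unsharp, and
we claim no statistical advantage for them. We have not determined
whether (\ref{price}) is sharp in order between $d^{\,\omega}$ and
$d^{3}$ outcomes. It also remains open how many bases are needed to
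produce $\tr(X^{3})$ when each $H_{b}$ may depend arbitrarily on the
whole distribution.

\end{document}
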